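\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Vc}{\mathcal V}
\newcommand{\sigc}{{\sigma_c}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\dive}{div}

\title[A short proof of scattering for NLS with potential]
{A short proof of non-radial scattering for nonlinear Schr\"odinger equations with a repulsive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
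\subjclass[2020]{35Q55; 35B40}
\keywords{Nonlinear Schr\"odinger equation; Repulsive potential; Scattering; Interaction Morawetz estimate}

\begin{document}

\begin{abstract}
We give a short proof of Dinh's scattering criterion for the equation
\[
i\partial_t u+\Delta u-Vu=\pm|u|^\alpha u \quad\text{on } \R\times\R^3,\qquad \tfrac43<\alpha<4,
\]
with a repulsive potential and non-radial data. We add up the usual truncated virial weights at $N$ dyadic scales. The coercive term grows like $N$, while the truncation errors lie on disjoint annuli and stay bounded. Hence the $L^4$ norm of the solution has time average zero, and one continuity argument gives scattering. No convex weight, Galilean transformation, fractional calculus or profile decomposition is used. The potential need not be radial or differentiable.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This note concerns the behavior for large times of solutions to
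\begin{equation}\label{NLS}
\left\{
\begin{array}{rcl}
i\partial_t u+\Delta u-Vu&=&\pm|u|^\alpha u,\qquad (t,x)\in\R\times\R^3,\\
u(0)&=&u_0\in H^1(\R^3).
\end{array}
\right.
\end{equation}
Throughout, $\frac43<\alpha<4$. The upper sign is called defocusing and the lower sign focusing. Let $\Kc_0$ be the closure of the bounded, compactly supported functions in the Kato norm $\|V\|_{\Kc}:=\sup_x\int|V(y)|\,|x-y|^{-1}dy$. Our hypothesis on the potential is
\begin{equation}\label{V}
V\in\Kc_0\cap L^{\frac32}\cap L^3,\qquad V\ge0,\qquad x\cdot\nabla V\le0.
\end{equation}
The last inequality is meant in the sense of distributions: $\int V\dive(x\varphi)\,dx\ge0$ for all $0\le\varphi\in C_c^\infty$.

\begin{remark}
Besides $V=0$, examples are $|x|^{-\sigma}e^{-|x|}$ with $0<\sigma<1$, and the indicator function of a bounded open set that is star-shaped about the origin.
\end{remark}

We put $\Hc:=-\Delta+V$. The conserved mass and energy are
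\[
M(u):=\int|u|^2dx,\qquad
E(u):=\int\Big(\frac12|\nabla u|^2+\frac12V|u|^2\pm\frac1{\alpha+2}|u|^{\alpha+2}\Big)dx.
\]
We write $E_0$ for the focusing energy with $V=0$, and $Q$ for the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{\alpha+1}$. With $\sigc:=\frac{4-\alpha}{3\alpha-4}$, we compare a function $f\in H^1$ with $Q$ through the ratios
\[
P(f):=\frac{\|f\|_{L^{\alpha+2}}^{\alpha+2}\|f\|_{L^2}^{2\sigc}}{\|Q\|_{L^{\alpha+2}}^{\alpha+2}\|Q\|_{L^2}^{2\sigc}},
\qquad
G(f):=\frac{\|\nabla f\|_{L^2}^{2}\|f\|_{L^2}^{2\sigc}}{\|\nabla Q\|_{L^2}^{2}\|Q\|_{L^2}^{2\sigc}}.
\]

\begin{definition}[Energy scattering]
A solution \emph{scatters forward} (or \emph{backward}) if $e^{it\Hc}u(t)$ has a limit $u_\pm$ in $H^1$ as $t\to+\infty$ (or $t\to-\infty$). Equivalently, $\|u(t)-e^{-it\Hc}u_\pm\|_{H^1}\to0$.
\end{definition}

\subsection{Known results}
Suppose first that $V=0$. Defocusing solutions scatter by a theorem of Ginibre--Velo \cite{GV}. For the focusing cubic equation, scattering below the ground state is due to Holmer--Roudenko \cite{HR} for radial data and to Duyckaerts--Holmer--Roudenko \cite{DHR} in general; other powers are treated in \cite{AN,FXC,Guevara}. Duyckaerts--Roudenko \cite{DR} showed that the bound $\sup_tP(u(t))<1$ already forces scattering. These focusing results rest on concentration-compactness. Dodson--Murphy \cite{DM-rad,DM} replaced that method by Morawetz estimates, and Dinh \cite{Dinh-unified} recovered the criterion of \cite{DR} by their approach.

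For repulsive potentials, scattering below the ground state was obtained by Hong \cite{Hong} when $\alpha=2$, using a profile decomposition, and by Hamano--Ikeda \cite{HI} for radial solutions. The main theorem of \cite{Dinh} covers all intercritical powers and non-radial data.

\begin{theorem}[\cite{Dinh}]\label{theo-Dinh}
Let $V\in L^{\frac32}$ have finite Kato norm and satisfy $x\cdot\nabla V\le0$. Consider the conditions
\begin{itemize}
\item[(a)] $V$ is radial and $\partial_rV\in L^q$ for $\frac32\le q\le\infty$;
\item[(b)] $x\cdot\nabla V\in L^{\frac32}$ and $\nabla^2V\le0$.
\end{itemize}

\noindent$\bullet$ (The focusing case) Suppose that $V\ge0$ and {\rm(a)} holds. A solution with $\sup_{0\le t<T^*}P(u(t))<1$ on its maximal forward interval $[0,T^*)$ has $T^*=\infty$ and scatters forward. The same holds backward.

\noindent$\bullet$ (The defocusing case) Suppose that $\|\min\{V,0\}\|_{\Kc}<4\pi$ and {\rm(a)} or {\rm(b)} holds. Then all $H^1$ solutions are global and scatter forward and backward.
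\end{theorem}

Dinh's argument adapts the interaction Morawetz estimate of \cite{DM}, and it is the simplest earlier route to this theorem that we know. Among later works, Miao--Murphy--Zheng \cite{MMZ} treat the cubic equation at the threshold. Hamano \cite{Hamano} reproves the criterion of \cite{DR} by a profile decomposition and extends it to radial solutions with an inverse-power potential.

\subsection{Main result}
We prove Theorem \ref{theo-Dinh} in the following stronger form.

\begin{theorem}[Scattering criterion]\label{theo-main}
Let $\frac43<\alpha<4$, let $V$ satisfy \eqref{V}, and let $u$ be an $H^1$ solution of \eqref{NLS} with maximal interval of existence $(-T_*,T^*)$.

\noindent$\bullet$ (The focusing case) If
\begin{equation}\label{crit}
\sup_{0\le t<T^*}P(u(t))<1,
\end{equation}
then $T^*=\infty$ and $u$ scatters forward. The same holds backward.

\noindent$\bullet$ (The defocusing case) The solution is global and scatters forward and backward.
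\end{theorem}

\begin{remark}\label{rem-contains}
Every potential allowed in Theorem \ref{theo-Dinh} satisfies \eqref{V}, even if the integrability in (a) is weakened to $\partial_rV\in L^{\frac32}+L^\infty$. This is checked in the Appendix. Thus Theorem \ref{theo-main} contains Theorem \ref{theo-Dinh}. The results of \cite{Hong,HI} allow some potentials outside $L^3$, which we do not treat.
\end{remark}

As in \cite{Dinh}, the criterion gives a statement in terms of the initial data.

\begin{theorem}[Scattering below the ground state]\label{theo-below}
Let $\frac43<\alpha<4$ and let $V$ satisfy \eqref{V}. If $u_0\in H^1$ obeys $E(u_0)M(u_0)^{\sigc}<E_0(Q)M(Q)^{\sigc}$ and $G(u_0)<1$, then the solution of the focusing equation \eqref{NLS} is global and scatters forward and backward.
\end{theorem}

\subsection{Outline of the proof}
For a bounded measurable function $h\ge0$ on $[0,\infty)$, set
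\[
\mean{h}:=\limsup_{T\to\infty}\frac1T\int_0^Th(t)\,dt.
\]
This mean is monotone and subadditive. Moreover, $\mean h=0$ implies $\mean{h^a}=0$ for every $a>0$, because $h^a\le\varepsilon+C_\varepsilon h$ for every $\varepsilon>0$.

We show that a solution bounded in $H^1$ scatters once $\mean{\|u\|_{L^4}}=0$. To verify this condition we test the momentum against the vector field
\[
X(x)=x\sum_{n=1}^N\chi^2(2^{-n}x),
\]
where $\chi$ is a fixed cutoff. This gives one inequality, \eqref{key}, whose truncation error is bounded independently of $N$. We use it twice. Centered at the origin, it yields $\mean{\|Vu\|_{L^2}}=0$. Centered at $y$ and integrated against $|u(t,y)|^2dy$, it then yields $\mean{\|u\|_{L^4}}=0$. Both times we let $T\to\infty$ first and $N\to\infty$ second.

The argument is simpler than those of \cite{DM,Dinh} in four respects.
\begin{itemize}
\item Those papers build a convex weight from convolutions of an almost sharp cutoff, and they need a sign for the angular derivatives. Here all truncation terms are estimated in absolute value.
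\item The Gagliardo--Nirenberg inequality is applied to cutoffs of $|u|$. No Galilean parameter depending on time, center and radius has to be chosen.
\item The order of the limits disposes of the potential term and leaves no parameters to balance.
\item The perturbative step uses one family of norms and only first derivatives. It needs no relation between the length of a time interval and the smallness of $u$ on it.
\end{itemize}

Several ideas are borrowed. The two-step plan is that of \cite{DM}. Our sum over scales is a discrete form of the logarithmic average over radii used there, which has precedents in \cite{CKSTT2,Dodson}. The interaction functional comes from \cite{CKSTT1}, and controlling its potential term by a one-particle estimate is taken from \cite{Dinh}. Separating the modulus from the current is familiar from the interaction identities of \cite{CGT,PV}; Su--Zhao \cite{SZ} recently used it for the focusing energy-critical equation. Splitting Duhamel's integral into a distant and a recent past goes back at least to \cite{LS,GV}; see also \cite{Tao}. What we add is the observation that the sum over scales makes the rest of the machinery unnecessary, together with the short proof of Lemma \ref{lem-scat}.

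We quote only linear estimates (Section \ref{S2}), local well-posedness (Section \ref{S3}), and the sharp Gagliardo--Nirenberg inequality with Pohozaev's identity (Section \ref{S4}). The perturbative step is in Section \ref{S3} and the Morawetz estimates are in Section \ref{S4}. Theorems \ref{theo-main} and \ref{theo-below} are deduced in Sections \ref{S5} and \ref{S6}.

\section{Preliminaries}\label{S2}

In Sections \ref{S2}--\ref{S6} we assume \eqref{V}. Constants, written $c$, $C$ or hidden in $\lesssim$ and $O(\cdot)$, may depend on $\alpha$, $V$ and the solution under study. They do not depend on times, on points of $\R^3$, or on $N$. Constants that may also depend on $N$ are written $C_N$.

\subsection{Dispersive estimate and equivalence of Sobolev norms}

\begin{lemma}[{\cite{BG}, \cite[Lemmas 2.1 and 2.6]{Hong}}]\label{lem-lin}
We have
\begin{equation}\label{disp}
\|e^{-it\Hc}f\|_{L^\infty}\lesssim|t|^{-\frac32}\|f\|_{L^1},
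\end{equation}
and $\|(1+\Hc)^{\frac12}f\|_{L^r}\sim\|f\|_{W^{1,r}}$ for $1<r<3$.
\end{lemma}

\subsection{Strichartz estimates}

\begin{lemma}[{\cite{KT}, \cite[Lemma 2.3]{Hong}}]\label{lem-str}
Let $I$ be an interval, $\tau\in I$, and
\[
v(t)=e^{-i(t-\tau)\Hc}f-i\int_\tau^te^{-i(t-s)\Hc}F(s)\,ds.
\]
If $\frac2q+\frac3r=\frac32$ and $2\le r\le6$, then $\|v\|_{L^q(I,L^r)}\lesssim\|f\|_{L^2}+\|F\|_{L^2(I,L^{6/5})}$.
\end{lemma}

We work with the spaces $S_\beta(I):=L^{2\beta}(I,L^{3\beta})$, $\frac43\le\beta\le\infty$. By H\"older's inequality,
\begin{equation}\label{interp}
\|v\|_{S_\beta}\le\|v\|_{S_{\beta_0}}^\theta\|v\|_{S_{\beta_1}}^{1-\theta}
\qquad\text{if}\quad\tfrac1\beta=\tfrac\theta{\beta_0}+\tfrac{1-\theta}{\beta_1},\quad 0\le\theta\le1.
\end{equation}
Apply Lemma \ref{lem-str} to $v$ with $(q,r)=(\frac83,4)$, and to $(1+\Hc)^{\frac12}v$ with $(q,r)=(8,\frac{12}5)$ and $(\infty,2)$. By the norm equivalence and the embedding $W^{1,\frac{12}5}\subset L^{12}$, this bounds $v$ in $S_{4/3}$, $S_4$ and $L^\infty H^1$. Hence
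\begin{equation}\label{str}
\|v\|_{L^\infty(I,H^1)}+\|v\|_{S_\beta(I)}\lesssim\|f\|_{H^1}+\|F\|_{L^2(I,W^{1,6/5})},\qquad\tfrac43\le\beta\le4.
\end{equation}
Since $\frac56=\frac13+\frac12$, H\"older's inequality also gives
\begin{equation}\label{nonlin}
\||u|^\alpha u\|_{L^2(I,W^{1,6/5})}\lesssim\|u\|_{S_\alpha(I)}^\alpha\|u\|_{L^\infty(I,H^1)},
\end{equation}
an estimate used for $\alpha=2$ in \cite{Hong}.

\section{Local theory}\label{S3}

\subsection{Local well-posedness}

\begin{lemma}[\cite{HI}; see also {\cite[Chapter 4]{Cazenave}}]\label{lem-lwp}
For each $u_0\in H^1$, problem \eqref{NLS} has a unique maximal solution $u\in C((-T_*,T^*),H^1)$. It conserves $M$ and $E$, and it belongs to $L^8(I,W^{1,\frac{12}5})\subset S_4(I)$ on compact subintervals $I$. If $u$ is bounded in $H^1$ on $[0,T^*)$, then $T^*=\infty$.
\end{lemma}

\subsection{A sufficient condition for scattering}

\begin{lemma}\label{lem-scat}
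Let $u$ solve \eqref{NLS} on $[0,\infty)$, with either sign, and be bounded in $H^1$. If $\mean{\|u\|_{L^4}}=0$, then $u$ scatters forward.
\end{lemma}

\begin{proof}
For $\tau\ge0$ let $v_\tau(t):=e^{-i(t-\tau)\Hc}u(\tau)$. We claim that
\begin{equation}\label{past}
\varepsilon(L):=\sup_{\tau\ge0}\|v_\tau\|_{S_\alpha([\tau+L,\infty))}\to0\qquad\text{as }L\to\infty.
\end{equation}
Since $2<\alpha+1<6$, the nonlinearity is bounded in $L^1$. For $t\ge\tau+L$, Duhamel's formula and \eqref{disp} give
\[
\|v_\tau(t)-v_0(t)\|_{L^\infty}
=\Big\|\int_0^\tau e^{-i(t-s)\Hc}(|u|^\alpha u)(s)\,ds\Big\|_{L^\infty}
\lesssim\int_0^\tau(t-s)^{-\frac32}ds\lesssim L^{-\frac12}.
\]
Also $\|v_\tau-v_0\|_{S_{4/3}(\R)}\lesssim1$ by \eqref{str}. Interpolating between $S_{4/3}$ and $S_\infty$, we get
\[
\varepsilon(L)\le\|v_0\|_{S_\alpha([L,\infty))}+CL^{-\frac12(1-\frac4{3\alpha})}.
\]
As $v_0\in S_\alpha(\R)$ by \eqref{str}, the claim follows.

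Now let $m(T):=\|u\|_{S_\alpha([\tau,T])}$. By Lemma \ref{lem-lwp} and \eqref{interp}, $m$ is finite and continuous, and $m(\tau)=0$. Whenever $m(T)\le1$, estimates \eqref{str} and \eqref{nonlin} give
\[
\|u\|_{S_4([\tau,T])}\lesssim1,\qquad\|u-v_\tau\|_{S_\alpha([\tau,T])}\lesssim m(T)^\alpha.
\]
Use the first bound and \eqref{interp} for times before $\tau+L$, and the second bound for times after $\tau+L$. With $\theta=\frac{4-\alpha}{2\alpha}\in(0,1)$, this gives
\begin{equation}\label{boot}
m(T)\le C\|u\|_{S_{4/3}([\tau,\tau+L])}^\theta+\varepsilon(L)+Cm(T)^\alpha\qquad\text{if }m(T)\le1,
\end{equation}
where $C$ is independent of $\tau$, $L$ and $T$.

Choose $\delta\in(0,1)$ with $C\delta^\alpha\le\delta/4$, and then $L$ with $\varepsilon(L)\le\delta/4$. Since $\mean{\|u\|_{L^4}^{8/3}}=0$, the integrals $\int_\tau^{\tau+L}\|u\|_{L^4}^{8/3}dt$ have infimum zero over $\tau\ge0$. So we can choose $\tau$ for which the first term on the right of \eqref{boot} is at most $\delta/4$. Then \eqref{boot} excludes the value $m(T)=\delta$, and by continuity $\|u\|_{S_\alpha([\tau,\infty))}\le\delta$. Finally, for $\tau\le s<t$, \eqref{str} and \eqref{nonlin} give
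\[
\|e^{it\Hc}u(t)-e^{is\Hc}u(s)\|_{H^1}\lesssim\|u(t)-v_s(t)\|_{H^1}\lesssim\|u\|_{S_\alpha([s,\infty))}^\alpha,
\]
which tends to zero as $s\to\infty$.
\end{proof}

\section{Interaction Morawetz estimates}\label{S4}

\subsection{Variational analysis}
We abbreviate
\[
p:=\alpha+2,\qquad b:=\frac{3\alpha}4>1,\qquad\kappa:=\frac{2b}p=\frac{3\alpha}{2(\alpha+2)}.
\]
The function $Q$ maximizes $\|f\|_{L^p}^p\|\nabla f\|_{L^2}^{-3\alpha/2}\|f\|_{L^2}^{-(4-\alpha)/2}$ over $H^1\setminus\{0\}$, and it satisfies Pohozaev's identity $\|\nabla Q\|_{L^2}^2=\kappa\|Q\|_{L^p}^p$; see \cite{Weinstein,Cazenave}. Since $\frac{4-\alpha}2=2\sigc(b-1)$, the first fact reads
\begin{equation}\label{GN}
P(f)\le G(f)^b,\qquad f\in H^1.
\end{equation}
The following consequence is known \cite{DR,Dinh}.

\begin{lemma}[Coercivity]\label{lem-coer}
For each $\lambda\in(0,1)$ there is $\nu>0$ such that $\|\nabla f\|_{L^2}^2\ge(\kappa+\nu)\|f\|_{L^p}^p$ whenever $f\in H^1$ and $P(f)\le\lambda$.
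\end{lemma}

\begin{proof}
For $f\ne0$, Pohozaev's identity and \eqref{GN} give
\[
\frac{\|\nabla f\|_{L^2}^2}{\kappa\|f\|_{L^p}^p}=\frac{G(f)}{P(f)}\ge P(f)^{\frac1b-1}\ge\lambda^{\frac1b-1}>1.\qedhere
\]
\end{proof}

\subsection{Morawetz estimate}
In the rest of this section, $u$ solves \eqref{NLS} on $[0,\infty)$, is bounded in $H^1$, and satisfies \eqref{crit} if the equation is focusing. Put
\[
\rho:=|u|^2,\qquad J:=2\ima(\overline u\nabla u),\qquad w:=\big(|\nabla u|^2-|\nabla|u||^2\big)^{\frac12}.
\]
Both $\rho$ and $J$ are bounded and continuous in time with values in $L^1$, and $\partial_t\rho+\dive J=0$. The real part of $\overline u\nabla u$ is $|u|\nabla|u|$, so
\begin{equation}\label{J}
|J|=2|u|w.
\end{equation}
For $X\in C_c^\infty(\R^3,\R^3)$, the Morawetz action centered at $y$ and its potential term are
\[
\Mc(t,y):=\int X(x-y)\cdot J(t,x)\,dx,\qquad
\Vc(t,y):=2\int V(x)\dive_x\big[X(x-y)\rho(t,x)\big]dx.
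\]
The second integral depends continuously on $u(t)\in H^1$, because $\|Vf\|_{L^2}\le\|V\|_{L^3}\|f\|_{L^6}$.

\begin{lemma}[Morawetz identity]\label{lem-id}
With $X$ and its derivatives evaluated at $x-y$, and repeated indices summed,
\begin{equation}\label{id}
\partial_t\Mc(t,y)=\int\Big(4\,\partial_jX_k\rea(\partial_j\overline u\,\partial_ku)-\rho\,\Delta\dive X\pm\frac{4\kappa}3|u|^p\dive X\Big)dx+\Vc(t,y).
\end{equation}
The functions $\Mc$, $\nabla_y\Mc$ and $\partial_t\Mc$ are bounded and continuous on $[0,\infty)\times\R^3$.
\end{lemma}

\begin{proof}
A solution of $i\partial_tu+\Delta u=F$ that is smooth in $x$ satisfies
\[
\partial_tJ_k=-4\partial_j\rea(\partial_j\overline u\,\partial_ku)+\partial_k\Delta\rho+2\rea(\overline F\partial_ku-\overline u\,\partial_kF).
\]
Integrating against $X_k$ gives the first two terms of \eqref{id}, plus
\begin{equation}\label{force}
2\rea\int\overline F\,(2X\cdot\nabla u+u\dive X)\,dx.
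\end{equation}
By mollification in $x$, the time-integrated form of this identity holds whenever $u\in C(I,H^1)$ and $F\in L^1(I,L^2)$, with $I$ compact. This applies to $F=(V\pm|u|^\alpha)u$, because $u\in L^8(I,L^2\cap L^{12})$ and $\alpha+1<5$. For this $F$, \eqref{force} equals $\Vc\pm2\int|u|^\alpha\dive(X\rho)\,dx$. Now use $|u|^\alpha\nabla\rho=\frac2p\nabla|u|^p$, integrate by parts, and note that $2(1-\frac2p)=\frac{4\kappa}3$. The last assertion follows from the formulas, since $u$ is bounded and continuous in $H^1$.
\end{proof}

We now choose $X$. Fix a radial $\chi\in C_c^\infty(\R^3,[0,1])$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. For $N\ge1$ let
\[
\chi_n(x):=\chi(2^{-n}x),\qquad\psi:=\sum_{n=1}^N\chi_n^2,\qquad X(x):=x\,\psi(x).
\]
Counting the terms equal to one gives
\begin{equation}\label{large}
\psi(x)\ge N-k\qquad\text{for }|x|\le2^{k+1},\quad k=0,1,2,\dots
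\end{equation}
Outside the annulus $2^n<|x|<2^{n+1}$, the function $\chi_n$ equals $0$ or $1$ and its derivatives vanish. On that annulus, its derivatives of order $j$ are $O(2^{-nj})$. The annuli are disjoint, so uniformly in $N$,
\begin{equation}\label{small}
|x||\nabla\psi|+|\Delta\dive X|+\sum_{n=1}^N|\chi_n\Delta\chi_n|\le C,
\qquad
\sum_{n=1}^N\chi_n^p\ge\psi-1.
\end{equation}

\begin{lemma}[Morawetz estimate]\label{lem-key}
There are $c,C>0$, independent of $N$, such that for all $t\ge0$ and $y\in\R^3$,
\begin{equation}\label{key}
\partial_t\Mc(t,y)\ge\int\psi(x-y)\big(4w^2+c|u|^p\big)(t,x)\,dx-C+\Vc(t,y).
\end{equation}
Moreover, $\Vc(t,0)\ge0$ and $|\Vc(t,y)|\le C_N\|Vu(t)\|_{L^2}$.
\end{lemma}

\begin{proof}
All weights below are evaluated at $x-y$. By \eqref{small}, $\partial_jX_k=\psi\,\delta_{jk}+O(1)$ and $\Delta\dive X=O(1)$. Since $u$ is bounded in $H^1\subset L^p$, identity \eqref{id} becomes
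\[
\partial_t\Mc=4\int\psi\,\big(w^2+|\nabla|u||^2\pm\kappa|u|^p\big)dx+O(1)+\Vc.
\]
In the defocusing case this gives \eqref{key} with $c=4\kappa$.

In the focusing case, $P(\chi_n|u|)\le P(u)$. By \eqref{crit}, Lemma \ref{lem-coer} applies to $\chi_n|u|$ with $\nu$ independent of $n$, $t$ and $y$. Integrating by parts and using \eqref{small}, we obtain
\begin{align*}
\int\psi\,|\nabla|u||^2dx
&=\sum_{n=1}^N\Big(\|\nabla(\chi_n|u|)\|_{L^2}^2+\int\rho\,\chi_n\Delta\chi_n\,dx\Big)\\
&\ge(\kappa+\nu)\int\sum_{n=1}^N\chi_n^p\,|u|^pdx-C
\ge(\kappa+\nu)\int\psi\,|u|^pdx-C.
\end{align*}
This gives \eqref{key} with $c=4\nu$.

Finally, \eqref{V} gives $\int V\dive(x\psi|f|^2)\,dx\ge0$ for smooth $f$, and by density for all $f\in H^1$. Thus $\Vc(t,0)\ge0$. The last bound follows from $|\Vc|\le C_N\int|Vu|(|u|+|\nabla u|)\,dx$.
\end{proof}

\subsection{Interaction Morawetz estimate}

\begin{proposition}[Decay in the mean]\label{prop-decay}
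We have $\mean{\|Vu\|_{L^2}}=0$ and $\mean{\|u\|_{L^4}}=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: center at the origin.} Take $y=0$ in \eqref{key}, drop the non-negative terms $4w^2$ and $\Vc$, and average over $[0,T]$. For fixed $N$ the function $\Mc$ is bounded, so the average of $\partial_t\Mc$ tends to zero as $T\to\infty$. By \eqref{large}, for $N>k$,
\[
c\,(N-k)\mean{\int_{|x|\le2^{k+1}}|u|^pdx}\le C.
\]
Letting $N\to\infty$ shows that this mean is zero for every $k$. By H\"older's inequality, $\mean{\|Wu\|_{L^2}}=0$ for every bounded, compactly supported $W$. Such functions are dense in $L^3$, and $\|(V-W)u\|_{L^2}\lesssim\|V-W\|_{L^3}$. Therefore $\mean{\|Vu\|_{L^2}}=0$.

\emph{Step 2: average over the center.} Define the interaction Morawetz action
\[
\Mc^{\otimes2}(t):=\int\rho(t,y)\,\Mc(t,y)\,dy,
\]
which is bounded for fixed $N$. By Lemma \ref{lem-id}, $\Mc$ is an admissible test function for $\partial_t\rho+\dive J=0$. Hence
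\begin{equation}\label{product}
\frac d{dt}\Mc^{\otimes2}=\int\rho(y)\,\partial_t\Mc(y)\,dy-\iint\partial_jX_k(x-y)J_j(y)J_k(x)\,dx\,dy.
\end{equation}
From \eqref{J} we have $|J(x)||J(y)|\le2\rho(y)w(x)^2+2\rho(x)w(y)^2$. Since $\partial_jX_k=\psi\,\delta_{jk}+O(1)$, with $\psi$ even and non-negative, the double integral in \eqref{product} is at most
\[
4\iint\psi(x-y)\rho(y)w(x)^2dx\,dy+C.
\]
Insert \eqref{key} in the first integral of \eqref{product}. The terms containing $w$ cancel, and \eqref{large} with $k=0$ leaves
\[
\frac d{dt}\Mc^{\otimes2}\ge cND-C-C_N\|Vu\|_{L^2},
\qquad
D(t):=\iint_{|x-y|\le2}|u(t,y)|^2|u(t,x)|^pdx\,dy.
\]
Average in time with $N$ fixed. By Step 1 we get $cN\mean D\le C$. As $N$ is arbitrary, $\mean D=0$.

We finish as in Lions' vanishing lemma \cite{Lions}. Tile $\R^3$ by unit cubes $B$. Each has diameter less than $2$, so $\|u\|_{L^2(B)}^{p+2}\le\|u\|_{L^2(B)}^2\|u\|_{L^p(B)}^p\le D$. The H\"older and Sobolev inequalities give
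\[
\|u\|_{L^4}^4\le\sum_B\|u\|_{L^2(B)}\|u\|_{L^6(B)}^3\lesssim D^{\frac1{p+2}}\sum_B\|u\|_{H^1(B)}^3\le D^{\frac1{p+2}}\|u\|_{H^1}^3.
\]
Thus $\mean{\|u\|_{L^4}}=0$.
\end{proof}

\section{Scattering criterion}\label{S5}

\begin{proof}[Proof of Theorem \ref{theo-main}]
We may assume $u_0\ne0$. In the focusing case, \eqref{crit} and conservation of mass bound $\|u(t)\|_{L^p}$ on $[0,T^*)$. Since $V\ge0$, the conservation laws then bound $u$ in $H^1$ on $[0,T^*)$, for either sign. Lemma \ref{lem-lwp} gives $T^*=\infty$. By Proposition \ref{prop-decay} and Lemma \ref{lem-scat}, $u$ scatters forward. For negative times, apply this to the solution $\overline{u(-t)}$.
\end{proof}

\section{Long time dynamics below the ground state}\label{S6}

\begin{proof}[Proof of Theorem \ref{theo-below}]
Let $g(s):=(bs^{1/b}-s)/(b-1)$. By the conservation laws, the sign of $V$, Pohozaev's identity and \eqref{GN},
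\[
1>e:=\frac{E(u_0)M(u_0)^{\sigc}}{E_0(Q)M(Q)^{\sigc}}\ge\frac{b\,G(u(t))-P(u(t))}{b-1}\ge g\big(P(u(t))\big)
\]
on $(-T_*,T^*)$. We also have $P(u_0)\le G(u_0)^b<1$ and $g(1)=1$, so there is $\lambda\in(P(u_0),1)$ with $g(\lambda)>e$. The continuous function $P(u(t))$ cannot take the value $\lambda$, so it stays below $\lambda$. Theorem \ref{theo-main} now applies in both time directions.
\end{proof}

\appendix
\section*{Appendix}

We verify Remark \ref{rem-contains}. Let $V\in L^{\frac32}$ satisfy $\|V\|_{\Kc}<\infty$ and $x\cdot\nabla V\le0$.

Suppose that $V$ is radial and $\partial_rV\in L^{\frac32}+L^\infty$. A non-increasing radial function in $L^{\frac32}$ is non-negative, and it is bounded away from the origin. By Newton's theorem, $\|W\|_{\Kc}=\int|W(y)|\,|y|^{-1}dy$ for every radial $W$. Hence $V\mathbf 1_{\{1/n<|x|<n\}}\to V$ in the Kato norm, and $V\in\Kc_0$. The set $\{V>1\}$ has finite measure, so $\max\{V-1,0\}\in W^{1,\frac32}\subset L^3$. Also $\min\{V,1\}\in L^{\frac32}\cap L^\infty\subset L^3$. Thus $V\in L^3$, and \eqref{V} holds.

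Suppose instead that (b) holds, so that $V$ is concave. If $V(x_0)<0$ for some $x_0$, then $V\le V(x_0)$ on a half-space, which contradicts $V\in L^{\frac32}$. So $V\ge0$. A non-negative concave function on $\R^3$ is constant. Therefore $V=0$, and \eqref{V} holds again.

\end{document}
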